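\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{Necessary and sufficient conditions for the limit law of renormalized separable sample covariance matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the empirical spectral distribution of
$$
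C_n=\frac{1}{\sqrt{p\tr(B_n^2)}}\left(A_p^{1/2}X_nB_nX_n^*A_p^{1/2}-\tr(B_n)A_p\right),
$$
where $A_p$ is nonnegative definite, $B_n$ is Hermitian, and the $p\times n$ matrix $X_n$ has independent, centered, isotropic rows. Wang and Paul found its limit when the entries of $X_n$ are i.i.d.\ with finite fourth moment, $\|B_n\|$ is bounded and $p/n\to0$. We remove these hypotheses and give necessary and sufficient conditions for the limit law to hold for every $A_p$. The conditions involve one row and one pair of rows. They allow arbitrary dependence within a row, require no moment beyond the second, and cover the proportional regime as well. In the setting of Wang and Paul, the exact replacement for the fourth moment is $\E[|X_{11}|^2\min(|X_{11}|^2/p,\sqrt{n/p})]\to0$. When $p/n\to c>0$, we deduce that the Marchenko--Pastur law holds for independent centered isotropic vectors if and only if their norms concentrate and their pairwise inner products satisfy a Lindeberg condition.
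\end{abstract}

\section{Introduction}

This paper determines when the empirical spectral distribution (ESD) of
\begin{equation}\label{eq:C}
C_n=\frac{1}{\sqrt{p\tr(B_n^2)}}\left(A_p^{1/2}X_nB_nX_n^*A_p^{1/2}-\tr(B_n)A_p\right)
\end{equation}
has the limit that it has for Gaussian data. Here $X_n$ is a $p\times n$ random matrix, and $A_p$ and $B_n$ are nonrandom. We write $F^Y$ for the ESD of a Hermitian matrix $Y$, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\Rightarrow$ for weak convergence.

Suppose first that $p/n\to0$ and that $X_n$ has i.i.d.\ standardized entries with finite fourth moment. Bai and Yin \cite{BY} proved the semicircle law for $A_p=I_p$, $B_n=I_n$. Pan and Gao \cite{PG} and Bao \cite{Bao} treated general $A_p$, where the limit is the law studied by Bai and Zhang \cite{BZ}. Wang and Paul \cite[Theorem 2.1]{WP} added a nonnegative definite $B_n$ of bounded norm. Recently, Diaconu \cite{Di} proved the semicircle law for independent entries with all moments bounded, and Dong, Han and Yao \cite{DHY} proved it for the off-diagonal part of a Gram matrix whose rows have a particular dependence structure. Wang and Zhu \cite{WZ} allow dependence within the columns instead. That is a different model, which we do not treat.

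When $p/n\to c>0$, the separable model with independent entries was solved by Zhang \cite{Zh}. For vectors with dependent coordinates, the standard sufficient condition is concentration of all quadratic forms; see Bai and Zhou \cite{BZh} and Yaskov \cite{Y25}. Yaskov \cite{Y16} proved that this condition characterizes the validity of the Marchenko--Pastur law for all projections of the vectors, and Xie \cite{Xie} studied a radial version. For the law itself, concentration of the norm is necessary \cite{Y16}, but concentration of all quadratic forms is not, by an example of Adamczak reproduced in \cite{Y16}.

Our main result, Theorem \ref{thm:main}, gives one necessary and sufficient condition for both regimes. It assumes only that the rows of $X_n$ are independent, centered and isotropic. The matrix $B_n$ may be indefinite and of unbounded norm. For i.i.d.\ entries the condition becomes an explicit tail condition (Theorem \ref{thm:iid} and Corollary \ref{cor:WP}). For example, if $p\asymp n^\gamma$ with $0<\gamma<1$, the conclusion of Wang and Paul holds exactly when $\Prob(|X_{11}|>t)=o(t^{-4/(1+\gamma)})$. For $B_n=I_n$ we obtain a criterion for the Marchenko--Pastur law itself (Theorem \ref{thm:MP}).

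The proof uses moments. After a truncation, each moment is a sum of integrals indexed by Eulerian graphs. We bound these by contracting two-edge cuts and then choosing two edge-disjoint spanning trees. For necessity, we show that the first condition to fail makes a strictly positive contribution to a moment. Several ingredients have precedents. Operator norm bounds for graph sums are due to Bai and Silverstein \cite{BS} and Mingo and Speicher \cite{MS}. The link between cactus graphs and free cumulants is familiar from traffic probability \cite{Male,AM,GJKP}. Incoherence was used to find the spectra of random subsets of frames in \cite{MMP,Ku}. We enforce distinct indices by color coding \cite{AYZ}. The necessity argument is in the spirit of the free fourth moment theorem \cite{KNPS}, and Chin \cite{Chin} has given necessary and sufficient conditions for Wigner matrices.

\section{Main results}

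All limits are taken as $p\to\infty$, with $n=n(p)$. Every matrix and distribution may depend on $p$. Put
$$
M=\frac{B_n}{\sqrt{p\tr(B_n^2)}},\qquad H=X_nMX_n^*-\tr(M)I_p,
$$
so that $p\tr(M^2)=1$ and $C_n=A_p^{1/2}HA_p^{1/2}$. Let $K$ be $H$ with its diagonal replaced by zeros. The spectrum of $B_n$ enters through the probability measure
$$
\rho_n=\sum_{j=1}^n p\,\lambda_j(M)^2\,\delta_{p\lambda_j(M)}.
$$
For a compactly supported probability measure $\rho$, let $\nu_\rho$ be the law with free cumulants
$$
\kappa_1=0,\qquad \kappa_m=\int t^{m-2}\,d\rho(t)\quad(m\ge2).
$$
These are exactly the compactly supported freely infinitely divisible laws with mean zero and variance one \cite[Lecture 13]{NS}. For a distribution $F^A$ on $[0,\infty)$, let $F^A\boxtimes\nu_\rho$ be the law of $\mathsf a^{1/2}\mathsf h\mathsf a^{1/2}$, where $\mathsf a$ and $\mathsf h$ are free with laws $F^A$ and $\nu_\rho$ \cite{BV}.

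Denote the rows of $X_n$ by $\x_1^*,\dots,\x_p^*$. Let $(\x,\y)=(\x_I,\x_{I'})$, where $(I,I')$ is a uniformly chosen pair of distinct indices, independent of $X_n$. For identically distributed rows one may take $(\x,\y)=(\x_1,\x_2)$.

\begin{thm}\label{thm:main}
Assume that
\begin{enumerate}
\item $\x_1,\dots,\x_p$ are independent real or complex vectors with $\E\x_i=0$ and $\E\x_i\x_i^*=I_n$;
\item $B_n$ is a nonzero Hermitian matrix;
\item $\rho$ is a compactly supported probability measure on $\mathbb R$.
\end{enumerate}
Then the following are equivalent.
\begin{itemize}
\item[(i)] $F^{C_n}\Rightarrow F^A\boxtimes\nu_\rho$ a.s.\ for every sequence of nonnegative definite $A_p$ such that $F^{A_p}$ converges weakly to a distribution $F^A$.
\item[(ii)] The same holds for every such sequence of diagonal matrices with entries in $\{0,1\}$.
\item[(iii)] For every bounded continuous $f:\mathbb R\to\mathbb R$ and every $\eps>0$,
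\begin{gather}
\x^*M\x-\tr(M)\to0\quad\text{in probability},\tag{C1}\\
p\,\x^*M^2f(pM)\x\to\textstyle\int f\,d\rho\quad\text{in probability},\tag{C2}\\
p\,\E\big[|\x^*Mf(pM)\y|^2;\ |\x^*Mf(pM)\y|>\eps\big]\to0.\tag{C3}
\end{gather}
\end{itemize}
Moreover, (C2) and (C3) imply that $F^K\Rightarrow\nu_\rho$ a.s. The converse holds if $\rho=\delta_0$, and also if $\rho_n\Rightarrow\rho$.
\end{thm}

\begin{rem}\label{rem:sc}
The case $\rho=\delta_0$ is that of \cite{WP}. Then $\nu_\rho$ is the semicircle law, and the Stieltjes transform $s$ of $F^A\boxtimes\nu_\rho$ is given by the system of \cite{BZ,WP},
\begin{equation}\label{eq:system}
s(z)=-\int\frac{dF^A(a)}{z+a\beta(z)},\qquad \beta(z)=-\int\frac{a\,dF^A(a)}{z+a\beta(z)}.
\end{equation}
The matrix in \cite{WP} is $(n^{-1}\tr B_n^2)^{1/2}C_n$, which accounts for the scale factor there. By \eqref{eq:fapprox} below, (C2) and (C3) reduce in this case to
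$$
\rho_n\Rightarrow\delta_0,\qquad \frac{\x^*B_n^2\x}{\tr(B_n^2)}\to1\ \text{in probability},\qquad
p\,\E\big[|\x^*M\y|^2;\ |\x^*M\y|>\eps\big]\to0 .
$$
The first of these holds whenever $p\|B_n\|^2=o(\tr B_n^2)$.
\end{rem}

\begin{rem}
Assumption 3 restricts the target law, not $B_n$. If $p=O(n)$, $\|B_n\|=O(1)$ and $n^{-1}\tr(B_n^2)$ is bounded below, all the $\rho_n$ are supported in one compact set. Section \ref{sec:unbounded} shows that, without Assumption 3, (iii) still implies (i), but (ii) no longer implies (iii). If the sequence is indexed by $n$, with $p(n)\to\infty$, our results hold in probability, and almost surely when $p/\log n\to\infty$ (Lemma \ref{lem:conc}).
\end{rem}

\subsection{Matrices with i.i.d.\ entries}

Put $\psi(t)=\min(t^2,t)$ for $t\ge0$. In this subsection the entries of $X_n$ are i.i.d.\ copies of a variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$, and $B_n\neq0$ is nonnegative definite.

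\begin{thm}\label{thm:iid}
Let $\rho$ be compactly supported. Suppose that
\begin{equation}\label{eq:lind}
\E\big[|\xi|^2;\ |\xi|^2>\eps p\big]\to0\quad\text{for all }\eps>0,
\end{equation}
which is automatic if the law of $\xi$ is fixed. Then the following are equivalent: (a) statement (i) of Theorem \ref{thm:main}; (b) $F^H\Rightarrow\nu_\rho$ a.s.; (c) $\rho_n\Rightarrow\rho$ and
\begin{equation}\label{eq:diag}
\sum_{j=1}^n\E\,\psi\big(M_{jj}|\xi|^2\big)\to0.
\end{equation}
Statement (b) implies \eqref{eq:diag} even without \eqref{eq:lind}.
\end{thm}

\begin{cor}\label{cor:WP}
Suppose that $p/n\to0$, $\|B_n\|=O(1)$ and $n^{-1}\tr(B_n^2)\to\bar b_2>0$. Then $F^{C_n}$ converges a.s.\ to the law \eqref{eq:system} for every sequence $A_p$ as in (i) if and only if
\begin{equation}\label{eq:sharp}
\E\left[|\xi|^2\min\left(\frac{|\xi|^2}{p},\sqrt{\frac np}\right)\right]\to0.
\end{equation}
This condition is already necessary for $A_p=I_p$. If the law of $\xi$ is fixed, then:
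\begin{enumerate}
\item \eqref{eq:sharp} holds for all $n(p)$ with $p/n\to0$ if and only if $\E|\xi|^4<\infty$;
\item for $p\asymp n^\gamma$ with $0<\gamma<1$, \eqref{eq:sharp} holds if and only if $t^{4/(1+\gamma)}\Prob(|\xi|>t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{cor}

\subsection{The Bai--Yin and Marchenko--Pastur laws}

For $c>0$, the law $\nu_{\delta_{\sqrt c}}$ is the Marchenko--Pastur law of ratio $c$, standardized to have mean zero and variance one.

\begin{thm}\label{thm:MP}
Let the rows satisfy Assumption 1 of Theorem \ref{thm:main}, let $B_n=I_n$, and let $p/n\to c\in[0,\infty)$. Then (i) holds with $\rho=\delta_{\sqrt c}$ if and only if, for all $\eps>0$,
\begin{equation}\label{eq:MP}
\frac{\|\x\|^2-n}{\sqrt{np}}\to0\ \text{in probability},\qquad
\frac1n\E\big[|\x^*\y|^2;\ |\x^*\y|>\eps\sqrt{np}\big]\to0.
\end{equation}
If $c>0$, then \eqref{eq:MP} is necessary and sufficient for the ESD of $n^{-1}X_nX_n^*$ to converge a.s.\ to the Marchenko--Pastur law of ratio $c$.
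\end{thm}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:conc}, it suffices throughout to consider expected ESDs. Sections \ref{sec:trunc}--\ref{sec:moments} contain tools used in both directions. Section \ref{sec:suff} proves that (iii) implies (i), and Section \ref{sec:nec} proves that (ii) implies (iii). Clearly (i) implies (ii).

\subsection{Truncation}\label{sec:trunc}

Let $\Omega=\{1,\dots,p\}\times\mathbb C^n$, with the measure $\mu=\sum_i\delta_i\otimes\mathrm{Law}(\x_i)$ of mass $p$. We denote a point $(i,x)$ simply by $x$ and call $i$ its \emph{label}. A \emph{kernel} is a measurable function on $\Omega^2$. Kernels act on $L^2(\mu)$ as integral operators, and functions on $\Omega$ act by multiplication. For a function $w$ and a kernel $g$, put $(\diag g)(x)=g(x,x)$ and
\begin{gather*}
\|w\|_1=\frac1p\int|w|\,d\mu,\qquad \|g\|_2^2=\frac1p\iint|g|^2\,d\mu\,d\mu,\\
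\|g\|_\star=\max\Big\{\sup|g|,\ \sup_x\|g(x,\cdot)\|_{L^2(\mu)},\ \sup_y\|g(\cdot,y)\|_{L^2(\mu)},\ \|g\|\Big\}.
\end{gather*}
The suprema are over all points. We have $\|g\|_2\le\|g\|_\star$, and for a bounded operator $T$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|gTg'\|_\star\le\|g\|_\star\|T\|\|g'\|_\star,\qquad \|gT\|_2,\ \|Tg\|_2\le\|T\|\|g\|_2,\\
\|\diag(gg')\|_1\le\|g\|_2\|g'\|_2 .
\end{gathered}
\end{equation}
A \emph{label function} or \emph{label kernel} is one that depends only on the labels. A $p\times p$ matrix $A$ defines a label kernel $a$ with $\|a\|_\star\le\|A\|$. For a label function $d$, put $\bar d=p^{-1}\sum_id(i)$.

A sequence of kernels is \emph{bounded} if $\|g\|_\star=O(1)$. It is \emph{diffuse} if $\|g\one_{|g|>\eps}\|_2\to0$ for all $\eps>0$. Equivalently, for each $\eps>0$, its $\|\cdot\|_2$-distance from the set $\{\sup|g'|\le\eps\}$ tends to zero. Diffuse sequences therefore form a linear space that is closed for the seminorm $\limsup\|\cdot\|_2$. We write $g\approx g'$ if $\|g-g'\|_2\to0$ and $\|\diag(g-g')\|_1\to0$.

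Fix $L>1$ with $\operatorname{supp}\rho\subset(-L,L)$. Let $M_L=M\one_{[-L,L]}(pM)$ and
$$
k_m(x,y)=p^{m-1}x^*M_L^my,\qquad m\ge1.
$$
By isotropy, the map $U$ sending $u\in\mathbb C^n$ to the function $p^{-1/2}x^*u$ is an isometry into $L^2(\mu)$, and $k_m=U(pM_L)^mU^*$. Hence $\|k_m\|\le L^m$. Isotropy and centering also give, for every label function $d$ and label kernel $a$,
\begin{equation}\label{eq:exact}
k_l\,d\,k_m=\bar d\,k_{l+m},\qquad k_ma=ak_m=0.
\end{equation}

\begin{lemma}\label{lem:E}
Conditions (C2) and (C3) together are equivalent to
\begin{equation}
\rho_n\Rightarrow\rho,\qquad \|\diag k_m-\kappa_m\|_1\to0\ \ (m\ge2),\qquad k_m\text{ is diffuse}\ \ (m\ge1).\tag{E}
\end{equation}
\end{lemma}

\begin{proof}
Under (C2), the nonnegative variable $p\,\x^*M^2\x$ has mean one and tends to one in probability, hence in $L^1$. By domination, (C2) holds in $L^1$ for every $f$. Taking expectations gives $\rho_n\Rightarrow\rho$. So in both directions we may assume $\rho_n\Rightarrow\rho$, and then $\rho_n(|t|>L)\to0$. For bounded measurable $f$,
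\begin{equation}\label{eq:fapprox}
\E|p\,\x^*M^2f(pM)\x|\le\int|f|\,d\rho_n,\qquad \|x^*Mf(pM)y\|_2^2=\int f^2\,d\rho_n .
\end{equation}
Pairs with equal labels contribute a fraction $1/p$ of the second quantity. Thus (C3) says that $x^*Mf(pM)y$ is diffuse, and (E) consists of (C2) and (C3) for the functions $t^j\one_{[-L,L]}(t)$, $j\ge0$. On $[-L,L]$ these agree with bounded continuous functions, and their span is dense in $C[-L,L]$. The equivalence now follows from \eqref{eq:fapprox}.
\end{proof}

The truncation needs only the following consequence of (E):
\begin{equation}
\rho_n(|t|>L)\to0,\qquad \E\big[k_2(\x,\x);\ k_2(\x,\x)>L^2\big]\to0,\qquad \|k_1\one_{|k_1|>L}\|_2\to0.\tag{T}
\end{equation}
Let $\chi(x)=\one\{k_2(x,x)\le L^2\}$ and define the Hermitian kernels
$$
h_1=\chi\,(k_1\one_{|k_1|\le L})\,\chi,\qquad h_m=\chi k_m\chi\quad(m\ge2).
$$
Let $\hK$ be the matrix with zero diagonal and off-diagonal entries $h_1(\x_i,\x_j)$.

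\begin{lemma}\label{lem:trunc}
Assume (T). Then $\|h_m\|_\star\le2L^m$ for all $m$, $\|h_1-k_1\|_2\to0$, $h_m\approx k_m$ for $m\ge2$, and $\E\|K-\hK\|_F^2=o(p)$. For bounded sequences of label functions $d$, label kernels $a$ and kernels $g$,
\begin{equation}\label{eq:rules}
h_l\,d\,h_m\approx\bar d\,h_{l+m},\qquad h_ma\approx ah_m\approx h_mag\approx gah_m\approx0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int|k_m(x,y)|^2d\mu(y)=k_{2m}(x,x)\le L^{2m-2}k_2(x,x)$. For $m\ge2$ we also have $|k_m(x,y)|\le L^{m-2}(k_2(x,x)k_2(y,y))^{1/2}$. These give all the bounds in $\|h_m\|_\star$ except for the operator norm of $h_1$. The kernel $g_0=\chi k_1\chi-h_1$ satisfies $|g_0|\le|\chi k_1\chi|^2/L$ pointwise, so $\sup_x\int|g_0(x,y)|\,d\mu(y)\le L$. Schur's test gives $\|g_0\|\le L$, and so $\|h_1\|\le2L$.

The same two inequalities show that $\|k_m-\chi k_m\chi\|_2^2$ and, for $m\ge2$, $\|\diag(k_m-h_m)\|_1$ are at most a constant times the second quantity in (T). This and the third part of (T) give the approximations of $k_m$. Next,
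$$
(p^{-1}\E\|K-\hK\|_F^2)^{1/2}\le\rho_n(|t|>L)^{1/2}+\|k_1-h_1\|_2\to0 .
$$
Finally, \eqref{eq:rules} follows from \eqref{eq:exact} on replacing one factor at a time and using \eqref{eq:norms}.
\end{proof}

Define
$$
\Delta_l=\E\big(h_l(\x,\x)-\kappa_l\big)^2\quad(l\ge2),\qquad \Lambda_l=\frac1p\iint|h_l|^4\,d\mu\,d\mu\quad(l\ge1).
$$
Since $h_l$ is bounded, it is diffuse if and only if $\Lambda_l\to0$. Therefore
\begin{equation}\label{eq:Eiff}
\text{(E)}\iff \text{(T) holds},\ \ \rho_n\Rightarrow\rho,\ \text{ and every }\Delta_l\text{ and }\Lambda_l\text{ tends to }0.
\end{equation}

\subsection{Bounds for graph integrals}

Graphs are finite directed multigraphs, with loops allowed. Connectivity, degrees and cuts refer to the underlying undirected graph. For a vertex set $S$, let $\partial S$ be the set of edges with exactly one end in $S$. We call $\partial S$ a \emph{$2$-cut} if it has two edges. Attach a kernel $g_e$ to each edge $e=(e^-,e^+)$ and a function $w_v$ to each vertex $v\in V$, and put
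$$
\Phi=\prod_eg_e(x_{e^-},x_{e^+})\prod_vw_v(x_v),\qquad t(G)=\frac1p\int\Phi\prod_vd\mu(x_v).
$$

\begin{lemma}\label{lem:graph}
Let $G$ be connected, with $\|g_e\|_\star\le1$ and $|w_v|\le1$ throughout. Let $u,u'$ be vertices such that adding an edge $uu'$ makes all degrees even. Let $R$ be the integral of $\Phi$ over the variables other than $x_u,x_{u'}$.
\begin{itemize}
\item[(a)] If $u=u'$, the function $R$ satisfies $|R|\le1$.
\item[(b)] If $u\ne u'$, the kernel $R$ satisfies $\|R\|_\star\le1$.
\item[(c)] If $u\ne u'$ and $G$ has no bridge, then $\int|R(x,y)|\,d\mu(y)\le1$ and $\int|R(y,x)|\,d\mu(y)\le1$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Orientations are irrelevant, because $\|\cdot\|_\star$ is invariant under transposition. We use induction on $|V|$, the case $|V|=1$ being trivial. A cut has odd size exactly when it separates $u$ from $u'$.

\emph{Case 1: some $S\subset V\setminus\{u,u'\}$ has $|\partial S|=2$.} Each component of the graph induced on $S$ has at least two boundary edges, so this graph is connected. It satisfies the hypothesis of the lemma, with the inner ends of the two boundary edges as distinguished vertices. By induction it defines a multiplication or integral operator $R_S$ of norm at most one. Integrating over $S$ replaces $S$ and its boundary edges, with kernels $g$ and $g'$, by one edge with kernel $gR_Sg'$. By \eqref{eq:norms}, $\|gR_Sg'\|_\star\le1$. The new graph is connected, its remaining degrees are unchanged, and it has no bridge if $G$ has none. Induction applies.

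\emph{Case 2: $G$ has a bridge $e$.} It separates $u$ from $u'$, so $R=R_1g_eR_2$, where each $R_i$ satisfies (a) or (b) by induction. Now \eqref{eq:norms} gives (b).

\emph{Case 3: neither case occurs.} Cuts separating $u$ from $u'$ have at least three edges, and all other cuts have at least four. A partition of $V$ into $q\ge2$ parts is therefore crossed by at least $(4q-2)/2\ge2(q-1)$ edges. By Lemma \ref{lem:NW}, $G$ has edge-disjoint spanning trees $T_1,T_2$. Fix any one vertex as a root and integrate over the others. Bounding all factors outside the trees by one, we get
$$
\int|\Phi|\le\prod_{j=1}^2\Big(\int\prod_{e\in T_j}|g_e|^2\Big)^{1/2}\le1,
$$
where each tree is integrated from the leaves to the root. This proves (a) and (c).

If $u\ne u'$, the graph obtained by identifying $u$ and $u'$ has no cut with fewer than four edges, so it also has two edge-disjoint spanning trees. In $G$ these are forests rooted at $\{u,u'\}$, and the same estimate gives $\sup|R|\le1$. Together with (c), this bounds the $L^2$ norms of the rows and columns of $R$ by one. Schur's test gives $\|R\|\le1$. This proves (b).
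\end{proof}

Call $G$ \emph{Eulerian} if it is connected and each vertex has equal in- and out-degree. Such a graph has no bridge, and each of its $2$-cuts has one edge in each direction. Let $G$ be a fixed Eulerian graph with bounded kernels and vertex functions. Applying Lemma \ref{lem:graph} to $G$ and to $G-e$ gives
\begin{align}
|t(G)|&\le C\|w_v\|_1&&\text{for every vertex }v,\label{eq:G1}\\
|t(G)|&\le C\|g_e\|_2&&\text{for every edge $e$ that is not a loop},\label{eq:G2}\\
|t(G)|&\le C\sup|g_e|&&\text{if, in addition, $e$ lies in no $2$-cut}.\label{eq:G3}
\end{align}
In each line, $C$ depends only on $G$ and on the bounds for the \emph{other} factors. For \eqref{eq:G3}, note that $G-e$ has no bridge. In particular $t(G)=O(1)$. We shall use three further facts.
\begin{itemize}
\item[(F1)] Replacing $g_e$ by $g_e'\approx g_e$ changes $t(G)$ by $o(1)$. This follows from \eqref{eq:G2}, or from \eqref{eq:G1} if $e$ is a loop.
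\item[(F2)] If $e$ is not a loop, lies in no $2$-cut and has a diffuse kernel, then $t(G)\to0$. Indeed, split $g_e$ at height $\eps$ and apply \eqref{eq:G3} and \eqref{eq:G2} to the two parts.
\item[(F3)] Suppose $|\partial S|=2$, and an edge $e$ with both ends in $S$ lies in a $2$-cut. Then $e\in\partial S'$ for some $S'\subsetneq S$ with $|\partial S'|=2$.
\end{itemize}
To prove (F3), let $e\in\partial W$ with $|\partial W|=2$. After complementing $W$ if necessary, $S\cup W\ne V$. We have $|\partial(S\cap W)|+|\partial(S\cup W)|\le|\partial S|+|\partial W|=4$, and both terms on the left are at least two. So $S'=S\cap W$ works.

\subsection{Expected moments}\label{sec:moments}

Expand a trace as a sum over indices placed on a directed cycle, and group the terms by the partition $\pi$ recording which indices coincide. The quotient of the cycle by $\pi$ is an Eulerian graph $G_\pi$, whose vertices receive distinct indices $i_v$. Let $V$ be its vertex set. Choose $\sigma:\{1,\dots,p\}\to V$ uniformly at random and attach to $v$ the label function $d_v(i)=|V|\one\{\sigma(i)=v\}$. Then
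$$
\E_\sigma\prod_vd_v(i_v)=\one\{\text{the $i_v$ are distinct}\}.
$$
Since the rows are independent, $\pi$ contributes exactly $t_\pi:=\E_\sigma t(G_\pi)$ to the expected normalized trace. As $\hK$ has zero diagonal, we omit the partitions in which an edge carrying $h_1$ becomes a loop. The estimates below hold for arbitrary bounded sequences of label functions, so they are uniform in $\sigma$.

\begin{lemma}\label{lem:univ}
Suppose that two models satisfy (E) with the same $\rho$, and let $\hK,\hK'$ be their truncated matrices. If $\|A_p\|=O(1)$, then for every $N$,
$$
p^{-1}\E\tr(A_p\hK)^N-p^{-1}\E\tr(A_p\hK')^N\to0.
$$
\end{lemma}

\begin{proof}
Consider an Eulerian graph whose vertices carry bounded label functions, and whose edges carry bounded label kernels or kernels $h_m$. Call the latter $h$-edges, and suppose that no loop carries $h_1$. It suffices to show that, up to $o(1)$, $t(G)$ is determined by the graph, $\rho$, and the label functions and kernels. We use induction on the number of $h$-edges. If there are none, $t(G)$ is a sum over labels and the claim is clear.

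A loop carrying $h_m$ can be replaced by the constant $\kappa_m$, by (E) and \eqref{eq:G1}. So assume that no $h$-edge is a loop. If some $h$-edge lies in no $2$-cut, then $t(G)\to0$ by (F2).

Otherwise, choose a minimal $S$ such that $\partial S$ is a $2$-cut containing an $h$-edge. By (F3), no $h$-edge has both ends in $S$. Integrate over $S$ as in Case 1 of Lemma \ref{lem:graph}. This produces an edge with kernel $gR_Sg'$, where $g$ enters $S$, $g'$ leaves $S$, and $R_S$ is a bounded label function or label kernel determined by the label data. If $R_S$ is a function $d$ and $(g,g')=(h_l,h_m)$, then $gR_Sg'\approx\bar d\,h_{l+m}$ by \eqref{eq:rules}, and (F1) lowers the number of $h$-edges. In every other case $gR_Sg'\approx0$ by \eqref{eq:rules}, and $t(G)\to0$.
\end{proof}

The next lemma identifies the limit. It also gives the first deviation from it when (E) fails.

\begin{lemma}\label{lem:defect}
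Assume (T) and $\rho_n\Rightarrow\rho$. Let $N\ge2$, and suppose that $\Delta_l\to0$ for $2\le l<N/2$ and $\Lambda_l\to0$ for $1\le l<N/4$. Then
\begin{equation}\label{eq:defect}
\frac1p\E\tr\hK^N=\int\lambda^Nd\nu_\rho(\lambda)+a_N\Delta_{N/2}+b_N\Lambda_{N/4}+o(1).
\end{equation}
The term $a_N\Delta_{N/2}$ is present only for even $N\ge4$, and $b_N\Lambda_{N/4}$ only if $4\mid N$. When present, $a_N$ and $b_N$ are positive integers depending only on $N$.
\end{lemma}

\begin{proof}
Let $G_\pi$ be a loopless quotient of the $N$-cycle, with $h_1$ on each edge. Say that an edge carrying $h_m$ has length $m$. Apply the following moves for as long as possible.
\begin{itemize}
\item[(M1)] If there are at least two vertices and $v$ has degree two, remove $v$ and merge its two edges, adding their lengths. By \eqref{eq:rules} and (F1), this extracts a factor $\bar d_v$, with error $o(1)$.
\item[(M2)] Remove a loop of length $l<N/2$. By \eqref{eq:G1}, this extracts a factor $\kappa_l$, with error $o(1)$.
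\end{itemize}
The factors $\bar d_v$ are bounded and tend to one in probability, so they may be dropped under $\E_\sigma$. Recall that a \emph{cactus} is a connected graph in which every edge lies in exactly one cycle. Neither move changes whether the graph is a cactus. The final graph $G'$ has total length at most $N$, and its loops have length at least $N/2$.

\emph{Suppose $G'$ has one vertex.} Then $G_\pi$ is a cactus and $G'$ has at most two loops. A single loop of length $l$ contributes
\begin{equation}\label{eq:loop}
\E h_l(\x,\x)=\int_{[-L,L]}t^{l-2}d\rho_n(t)+o(1),
\end{equation}
which tends to $\kappa_l$. So if $G'$ has at most one loop, $t_\pi$ tends to the product of $\kappa_{|Z|}$ over the cycles $Z$ of $G_\pi$. If $G'$ has two loops, both have length $N/2$ and (M2) was never used. Then $t_\pi=\E h_{N/2}(\x,\x)^2+o(1)=\kappa_{N/2}^2+\Delta_{N/2}+o(1)$.

\emph{Suppose $G'$ has at least two vertices.} All its degrees are at least four. If some non-loop edge of length less than $N/4$ lies in no $2$-cut, then $G_\pi$ is not a cactus, and $t_\pi\to0$ by (F2). Assume that there is no such edge.

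We claim that $G'$ has no $2$-cut. Otherwise, choose on each side of one a minimal set $S_j$ with $|\partial S_j|=2$, $j=1,2$. By (F3), no edge inside $S_j$ lies in a $2$-cut. If $|S_j|=1$, its vertex has a loop, of length at least $N/2$. If $|S_j|\ge2$, it contains at least $(4|S_j|-2)/2\ge3$ edges, each of length at least $N/4$. Counting also the boundary edges, the total length exceeds $N$, a contradiction.

Thus each vertex of $G'$ meets at least four non-loop edges, each of length at least $N/4$. It follows that $G'$ consists of two vertices joined by four edges of length $N/4$, two in each direction, and that (M2) was never used. This graph is not a cactus. Its contribution is $p^{-1}\iint|h_{N/4}|^4$, taken over pairs with distinct labels. Pairs with equal labels account for $O(1/p)$, because $|h_l|^4\le C|k_l|^2$. So $t_\pi=\Lambda_{N/4}+o(1)$.

Finally, $G_\pi$ is a cactus exactly when $\pi$ is noncrossing, and its cycles are then the blocks of the Kreweras complement of $\pi$ (see \cite{NS,AM}). The omitted partitions with loops correspond to complements with a singleton block, and $\kappa_1=0$. By Lemma \ref{lem:free}(a), the products of cumulants sum to $\int\lambda^Nd\nu_\rho$. The integer $a_N$ counts the $\pi$ for which $G_\pi$ is two cycles of length $N/2$ sharing one vertex. The integer $b_N$ counts those for which it is four internally disjoint paths of length $N/4$ between two vertices. Both graphs have Euler circuits, so both occur.
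\end{proof}

\subsection{Sufficiency}\label{sec:suff}

Assume (C2) and (C3). By Lemma \ref{lem:E}, \eqref{eq:Eiff} and Lemma \ref{lem:defect}, the moments of $\E F^{\hK}$ converge to those of $\nu_\rho$. By Lemmas \ref{lem:trunc} and \ref{lem:pert}, $F^K\Rightarrow\nu_\rho$ a.s.

Now assume (C1) as well. Splitting the entries of the diagonal matrix $H-K$ at modulus one shows that it is negligible in the sense of Lemma \ref{lem:pert}. So $F^H\Rightarrow\nu_\rho$ a.s. For $\|A_p\|=O(1)$, we may also replace $C_n$ by $\widehat C_n=A_p^{1/2}\hK A_p^{1/2}$.

By Lemma \ref{lem:indep}, all this applies to a matrix with i.i.d.\ standard complex Gaussian entries and the same $B_n$. In that model $H$ is unitarily invariant. Clipping its eigenvalues to a large fixed interval is a change of rank $o(p)$, so Lemma \ref{lem:free}(c) gives $\E F^{\widehat C_n}\Rightarrow F^A\boxtimes\nu_\rho$. Every moment of $\E F^{\widehat C_n}$ is bounded, since $t_\pi=O(1)$. Hence the moments converge too. By Lemma \ref{lem:univ}, they have the same limits in the original model. The limit law is compactly supported, so (i) follows for bounded $A_p$.

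For general $A_p$ we truncate the spectrum, as in \cite{WP}. Replacing $A_p$ by $\min(A_p,a_0)$ changes $C_n$ by a matrix of rank at most $2p(1-F^{A_p}(a_0))$. Replacing $\mathsf a$ by $\min(\mathsf a,a_0)$ changes $\mathsf a^{1/2}\mathsf h\mathsf a^{1/2}$ by an operator whose support projection has trace at most $2(1-F^A(a_0))$. Letting $p\to\infty$ and then $a_0\to\infty$ proves (i).

\subsection{Necessity}\label{sec:nec}

For a set $J$ of indices, $H_J$ denotes the corresponding principal submatrix. Note that $\E\|K\|_F^2=p-1$.

\begin{lemma}\label{lem:diagonal}
Let $J$ be nonrandom. Suppose that the expected number of eigenvalues of $H_J$ outside $[-r,r]$ is $o(p)$. Then $\sum_{i\in J}\Prob(|H_{ii}|>r+\eps)=o(p)$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $W=\{i\in J:H_{ii}>r+\eps\}$, and let $n_+$ be the number of positive eigenvalues of $K_W+\eps I$. Since $H_W-rI\ge K_W+\eps I$, interlacing gives $\E n_+=o(p)$. Since $K$ has zero diagonal,
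$$
\eps|W|=\tr(K_W+\eps I)\le n_+^{1/2}\big(\|K\|_F^2+\eps^2p\big)^{1/2}.
$$
By Cauchy--Schwarz, $\E|W|=o(p)$. Apply the same argument to $-H$.
\end{proof}

\begin{lemma}\label{lem:T}
If $F^K\Rightarrow\nu_\rho$ a.s., then (T) holds for all sufficiently large $L$.
\end{lemma}

\begin{proof}
Let $\nu_\rho$ be supported in $[-r,r]$, and take $L>2r$. Obtain $\widetilde K$ from $K$ by clipping its eigenvalues to $[-r,r]$. Since $\nu_\rho$ has second moment one,
$$
\frac1p\E\|K-\widetilde K\|_F^2\le1-\int\min(\lambda^2,r^2)\,d\,\E F^K(\lambda)\to0.
$$
Put $Q=M-M_L$ and $\eta=p\tr Q^2=\rho_n(|t|>L)$. Let $K^Q$ be the off-diagonal part of $X_nQX_n^*$. Then $\E\|K^Q\|_F^2\le p$, and the expected trace norm of $K^Q$ is at most $2p\tr|Q|\le2p\eta/L$. Therefore
$$
(1-1/p)\eta=p^{-1}\E\tr(KK^Q)=p^{-1}\E\tr(\widetilde KK^Q)+o(1)\le2r\eta/L+o(1).
$$
So $\eta\to0$, which is the first part of (T).

The matrix $K-K^Q$ has off-diagonal entries $k_1(\x_i,\x_j)$. It equals $\widetilde K+Y$, where $\E\|Y\|_F^2=o(p)$. As $|\widetilde K_{ij}|\le r<L/2$, we have $|k_1(\x_i,\x_j)|\le2|Y_{ij}|$ whenever $i\neq j$ and $|k_1(\x_i,\x_j)|>L$. Equal labels contribute at most $1/p$ to $\|k_1\|_2^2$, so the third part of (T) follows.

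Finally, let $\eta_i^2=\E[\sum_j|Y_{ij}|^2\mid\x_i]$. The rows of $\widetilde K$ have norm at most $r$. Isotropy and Minkowski's inequality give
$$
\big((1-1/p)k_2(\x_i,\x_i)\big)^{1/2}\le r+\eta_i .
$$
For $p\ge2$ it follows that $k_2(\x_i,\x_i)\le25\eta_i^2$ whenever $k_2(\x_i,\x_i)>L^2$. Since $\sum_i\E\eta_i^2=o(p)$, the second part of (T) holds.
\end{proof}

Assume (ii). If $A_p$ is a projection with $p^{-1}\tr A_p\to\theta\in(0,1]$, then by Lemma \ref{lem:free}(b) the limit law is $(1-\theta)\delta_0+\theta\nu_\rho^{(\theta)}$, where $\nu_\rho^{(\theta)}$ has free cumulants $\theta^{m-1}\kappa_m$.

\emph{Step 1: (C1) holds.} We have $|\theta^{m-1}\kappa_m|\le(L\sqrt\theta)^m$, and there are at most $4^N$ noncrossing partitions of $N$ points. So $\nu_\rho^{(\theta)}$ is supported in $[-4L\sqrt\theta,4L\sqrt\theta]$. Given $\eps>0$, choose $\theta$ with $4L\sqrt\theta<\eps$. Let $J$ consist of the $\lceil\theta p\rceil$ indices with the largest values of $\Prob(|H_{ii}|>2\eps)$. By (ii) and Lemma \ref{lem:diagonal}, the average of these probabilities over $J$ tends to zero. Hence so does their average over all indices. This is (C1).

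Consequently $F^K\Rightarrow\nu_\rho$. By Lemma \ref{lem:T}, we may enlarge $L$ so that (T) holds.

\emph{Step 2: $\rho_n\Rightarrow\rho$.} Let $P$ be diagonal with i.i.d.\ Bernoulli$(\theta)$ entries, independent of $X_n$. Applying (ii) conditionally on the matrices $P$ gives $\E F^{P\hK P}\Rightarrow(1-\theta)\delta_0+\theta\nu_\rho^{(\theta)}$. All moments are bounded, so they converge. Thus, for $N\ge2$,
$$
\frac1p\E\tr(P\hK P)^N=\sum_\pi\theta^{|\pi|}t_\pi\longrightarrow\sum_{\tau\in NC(N)}\theta^{N+1-|\tau|}\prod_{Z\in\tau}\kappa_{|Z|},
$$
with $t_\pi$ as in the proof of Lemma \ref{lem:defect}. Both sides are polynomials in $\theta$ of degree at most $N$, so their coefficients converge. The coefficient of $\theta^N$ on the right is $\kappa_N$. On the left it is $t_\pi$ for the $N$-cycle itself. The move (M1) and \eqref{eq:loop} use only (T), and they show that this coefficient is $\int_{[-L,L]}t^{N-2}d\rho_n+o(1)$. As $\rho_n(|t|>L)\to0$, we get $\rho_n\Rightarrow\rho$.

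\emph{Step 3: (C2) and (C3) hold.} Since $F^K\Rightarrow\nu_\rho$ and $\E F^{\hK}$ has bounded moments, $p^{-1}\E\tr\hK^N\to\int\lambda^Nd\nu_\rho$ for every $N$. The hypotheses of Lemma \ref{lem:defect} on $\Delta_l$ and $\Lambda_l$ are vacuous for $N=2$. If they hold for $N$, then the two nonnegative extra terms in \eqref{eq:defect} must tend to zero, so they hold for $N+1$. Thus every $\Delta_l$ and $\Lambda_l$ tends to zero. Now apply \eqref{eq:Eiff} and Lemma \ref{lem:E}. This proves (iii).

It remains to prove the converse stated at the end of the theorem. Suppose $F^K\Rightarrow\nu_\rho$. Lemma \ref{lem:T} gives (T). If $\rho_n\Rightarrow\rho$, Step 3 applies unchanged. If $\rho=\delta_0$, then by (T) the sequence $\rho_n$ is tight and each subsequential limit $\rho'$ is compactly supported. Enlarge $L$ and apply Lemma \ref{lem:defect} along that subsequence, with $\rho'$ and $N=4$. Comparing fourth moments gives $2\ge2+\int t^2d\rho'$. So $\rho'=\delta_0$, and Step 3 applies again. \qed

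\section{Proofs of Theorems \ref{thm:iid} and \ref{thm:MP}}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Put $Y_j=M_{jj}|X_{1j}|^2$, $Z=\sum_jY_j-\tr M$ and $s=\sum_j\E\psi(Y_j)$. The off-diagonal terms of the quadratic form give $\E|H_{11}-Z|^2\le2\tr M^2=2/p$. So (C1) is equivalent to $Z\to0$ in probability.

Assume (c). Splitting each $Y_j$ at height one gives $\E|Z|\le s^{1/2}+2s\to0$, so (C1) holds. By \eqref{eq:lind}, there are $\eps_p\to0$ with $\E[|\xi|^2;|\xi|^2>\eps_pp]\to0$. Truncate $\xi$ at $|\xi|^2=\eps_pp$, then center and rescale. This gives a standardized $\xi'$ with $\E|\xi-\xi'|^2\to0$ and $\E|\xi'|^4=o(p)$. By Lemma \ref{lem:indep}, the resulting rows $\x_i'$ satisfy (E). We have
$$
p\,\E|k_m(\x,\y)-k_m(\x',\y')|^2\le4L^{2m-2}\E|\xi-\xi'|^2,
$$
and, for $m\ge2$, by Cauchy--Schwarz,
$$
\E|k_m(\x,\x)-k_m(\x',\x')|\le2L^{m-2}(\E|\xi-\xi'|^2)^{1/2}.
$$
So the original rows satisfy (E), and Theorem \ref{thm:main} gives (a). Clearly (a) implies (b).

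Assume (b), without \eqref{eq:lind} for now. By Lemma \ref{lem:diagonal}, $\Prob(|Z|>r)\to0$ for some $r$. The $Y_j$ form a null array, since $\E Y_j\le p^{-1/2}$. By Lemma \ref{lem:null}, every subsequential limit of $Z$ is a constant $z_0$. Along that subsequence, $\E F^K$ converges to the translate of $\nu_\rho$ by $-z_0$. But $\E F^K$ has mean zero and second moment at most one, so $z_0=0$. Thus $Z\to0$ in probability. Lemma \ref{lem:null} now gives
$$
\sum_j\E[Y_j;Y_j>1]\to0,\qquad \sum_j\Var(Y_j\one_{Y_j\le1})\to0 .
$$
Since $\sum_j(\E Y_j)^2\le1/p$, we obtain \eqref{eq:diag}. By Lemma \ref{lem:T}, $\rho_n$ is tight and each subsequential limit $\rho'$ is compactly supported. Under \eqref{eq:lind}, the implication already proved gives $\nu_{\rho'}=\nu_\rho$. Hence $\rho'=\rho$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WP}]
Here $p\|M\|=O(\sqrt{p/n})$, so $\rho_n\Rightarrow\delta_0$. The diagonal entries of $B_n$ are bounded. Since $\tr B_n\ge\tr(B_n^2)/\|B_n\|$, a positive fraction of them are also bounded below. Hence the sum in \eqref{eq:diag} is comparable to $n\E\psi(|\xi|^2/\sqrt{np})$, which is the left side of \eqref{eq:sharp}. Condition \eqref{eq:sharp} implies \eqref{eq:lind}, because the minimum is at least $\min(\eps,1)$ when $|\xi|^2>\eps p$ and $n\ge p$. The first two assertions now follow from Theorem \ref{thm:iid}.

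For fixed $p$, the left side of \eqref{eq:sharp} increases to $\E|\xi|^4/p$ as $n\to\infty$. This proves 1. For 2, put $\alpha=4/(1+\gamma)\in(2,4)$ and $t_p=(np)^{1/4}$. Then $n\asymp t_p^\alpha$ and $t_{p+1}/t_p$ is bounded. The left side of \eqref{eq:sharp} equals
$$
\int_0^\infty\psi'(u)\,n\,\Prob(|\xi|^2>ut_p^2)\,du\ \ge\ n\,\Prob(|\xi|>t_p).
$$
The inequality gives necessity. Sufficiency follows by dominated convergence, since $\psi'(u)u^{-\alpha/2}$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
Here $pM=\sqrt{p/n}\,I_n$, so $\rho_n\Rightarrow\rho=\delta_{\sqrt c}$. The two conditions in \eqref{eq:MP} are (C1) and (C3). Condition (C2) says that $\|\x\|^2/n\to1$ in probability, which follows from (C1). This proves the first assertion, and the sufficiency in the second.

Let $c>0$ and $S_n=n^{-1}X_nX_n^*$. Suppose that $F^{S_n}$ converges to the Marchenko--Pastur law, and let $b$ be the upper edge of that law. Both $\E F^{S_n}$ and its limit have mean one, so $\E\tr(S_n-bI)_+=o(p)$. The diagonal entries of $S_n$ are $k_2(\x_i,\x_i)$. By convexity, $\E(k_2(\x,\x)-b)_+\to0$, and therefore
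$$
\E[k_2(\x,\x);\ k_2(\x,\x)>2b]\to0 .
$$
If $k_2(x,x)$ and $k_2(y,y)$ are at most $2b$, then $|k_1(x,y)|\le2b\sqrt{n/p}=O(1)$. The other pairs contribute $o(1)$ to $\|k_1\|_2^2$, by the last display. So (T) holds for large $L$.

Let $D$ be the diagonal matrix with entries $H_{ii}\chi(\x_i)$, which are bounded. By Lemma \ref{lem:pert}, $\E F^{\hK+D}\Rightarrow\nu_\rho$. The fourth moments of these measures are bounded, so
$$
1+o(1)=p^{-1}\E\tr(\hK+D)^2=1+p^{-1}\E\tr D^2+o(1).
$$
Since $\chi(\x)=1$ with probability tending to one, (C1) follows. Hence $F^K\Rightarrow\nu_\rho$, and the last part of Theorem \ref{thm:main} gives (C3).
\end{proof}

\section{Appendix}

\subsection{Auxiliary lemmas}

\begin{lemma}[{\cite[Corollary A.41 and Theorem A.43]{BS}}]\label{lem:pert}
For Hermitian $p\times p$ matrices $Y$ and $Y'$, the L\'evy distance between $F^Y$ and $F^{Y'}$ is at most $\rank(Y-Y')/p$, and at most $(\|Y-Y'\|_F^2/p)^{1/3}$. In particular, weak limits of expected ESDs are unchanged by a \emph{negligible} perturbation, meaning a sum $Y_1+Y_2$ of Hermitian matrices with $\E\rank Y_1=o(p)$ and $\E\|Y_2\|_F^2=o(p)$.
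\end{lemma}

\begin{lemma}\label{lem:conc}
Let $Y$ be $C_n$, $H$ or $K$. Then $\Prob(|F^Y(t)-\E F^Y(t)|>\eps)\le2e^{-p\eps^2/2}$ for all $t$. Hence $F^Y$ converges weakly a.s.\ to a nonrandom law if and only if $\E F^Y$ converges weakly to that law.
\end{lemma}

\begin{proof}
Replacing one row of $X_n$ changes $Y$ by a matrix of rank at most two, and so changes $F^Y(t)$ by at most $2/p$. As in \cite{WP}, apply McDiarmid's inequality \cite{McD} and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}[Nash-Williams \cite{NW}, Tutte \cite{Tu}]\label{lem:NW}
A multigraph has two edge-disjoint spanning trees if and only if every partition of its vertices into $q$ nonempty parts is crossed by at least $2(q-1)$ edges.
\end{lemma}

\begin{lemma}[{\cite[Lectures 11, 14, 23]{NS}, \cite{Vo}}]\label{lem:free}
Let $\nu$ be a compactly supported law with free cumulants $\kappa_m$, and let $NC(N)$ be the set of noncrossing partitions of $N$ points.
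\begin{itemize}
\item[(a)] $\int\lambda^Nd\nu=\sum_{\tau\in NC(N)}\prod_{Z\in\tau}\kappa_{|Z|}$.
\item[(b)] $((1-\theta)\delta_0+\theta\delta_1)\boxtimes\nu=(1-\theta)\delta_0+\theta\nu^{(\theta)}$, where $\nu^{(\theta)}$ has free cumulants $\theta^{m-1}\kappa_m$.
\item[(c)] Let $A_p\ge0$ and $Y_p=Y_p^*$ have bounded norms, with $F^{A_p}\Rightarrow F^A$ and $F^{Y_p}\Rightarrow\nu$. If $U_p$ is a Haar unitary matrix, the expected ESD of $A_p^{1/2}U_pY_pU_p^*A_p^{1/2}$ converges to $F^A\boxtimes\nu$.
\end{itemize}
\end{lemma}

\begin{lemma}[\cite{GK}]\label{lem:null}
Let $(Y_j)$ be a null array: the variables in each row are independent, and $\max_j\Prob(|Y_j|>\eps)\to0$ for all $\eps>0$. Let $c_p$ be constants. Every limit law of $\sum_jY_j-c_p$ is infinitely divisible, and hence is a point mass if its support is bounded. If $\sum_jY_j-c_p\to0$ in probability, then $\sum_j\Var(Y_j\one_{|Y_j|\le1})\to0$ and $\sum_j\E[Y_j;|Y_j|\le1]-c_p\to0$.
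\end{lemma}

\begin{lemma}\label{lem:indep}
Let the entries of $X_n$ be independent and standardized, with $m_4=\max_{i,j}\E|X_{ij}|^4=o(p)$. If $\rho_n\Rightarrow\rho$ and $\rho$ is compactly supported, then (C1) and (E) hold.
\end{lemma}

\begin{proof}
For a Hermitian matrix $Q$ and a vector $u$, direct expansion gives
$$
\Var(\x_i^*Q\x_i)\le(m_4+2)\tr Q^2,\qquad \E|u^*\x_i|^4\le m_4\sum_j|u_j|^4+3\|u\|^4.
$$
The first bound with $Q=M$ gives (C1). Now let $Q=p^{m-1}M_L^m$, so that $\tr Q^2=O(p^{-1})$ and $\tr Q^4=O(p^{-3})$. For $m\ge2$ we have $\tr Q\to\kappa_m$, so $k_m(\x,\x)\to\kappa_m$ in $L^2$. Apply the second bound with $u=Q\y$, and then both bounds to $\y$. Since $\sum_j((Q^2)_{jj})^2\le\tr Q^4$, we obtain
$$
p\,\E|\x^*Q\y|^4\le Cp\big(m_4^2\tr Q^4+(\tr Q^2)^2\big)\to0.
$$
Hence $k_m$ is diffuse.
\end{proof}

\subsection{Measures $\rho$ with unbounded support}\label{sec:unbounded}

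For any probability measure $\rho$, let $\nu_\rho$ be the freely infinitely divisible law with Voiculescu transform $\varphi_\rho(z)=\int(z-t)^{-1}d\rho(t)$ \cite{BV}. This extends the earlier definition. The compressed law $\nu_\rho^{(\theta)}$ has transform $\varphi_\rho(z/\theta)$. Thus $w=1/\int(z-\lambda)^{-1}d\nu^{(\theta)}_\rho(\lambda)$ satisfies
\begin{equation}\label{eq:fixed}
w=z-\varphi_\rho(w/\theta),\qquad \Im w\ge\Im z>0 .
\end{equation}

\emph{Condition (iii) still implies (i).} As in Lemma \ref{lem:E}, $\rho_n\Rightarrow\rho$. Take $L$ large with $\rho(\{\pm L\})=0$, and put $\eta=\rho(|t|>L)$. By \eqref{eq:fapprox}, $M_L$ satisfies (E) after renormalization. Let $K_L$ be the off-diagonal part of $X_nM_LX_n^*$. For bounded $A_p$, Section \ref{sec:suff} shows that the ESD of $A_p^{1/2}K_LA_p^{1/2}$ converges to the law of $\mathsf a^{1/2}\mathsf h_L\mathsf a^{1/2}$, where $\mathsf h_L$ has transform $\int_{-L}^L(z-t)^{-1}d\rho(t)$. We may write $\mathsf h=\mathsf h_L+\mathsf h'$ with $\mathsf h'$ of second moment $\eta$. Also $p^{-1}\E\|K-K_L\|_F^2\to\eta$. Let $L\to\infty$, and treat the diagonal and unbounded $A_p$ as in Section \ref{sec:suff}.

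\emph{Condition (ii) no longer implies (iii).} For complex $|\zeta|<1$, define the probability measure
$$
d\rho_\zeta(t)=\frac1\pi\left(\frac1{1+t^2}+\Re\frac{\zeta}{(t+\mathrm i)^2}\right)dt,\qquad\text{for which}\quad
\varphi_{\rho_\zeta}(z)=\frac1{z+\mathrm i}-\frac{\mathrm i\zeta}{(z+\mathrm i)^2}.
$$
For $\Im z\ge2$, the map in \eqref{eq:fixed} is a uniform contraction of $\{\Im w\ge2\}$. Its fixed point is therefore holomorphic in $\zeta$. By the mean value property, the average of $\nu^{(\theta)}_{\rho_\zeta}$ over $|\zeta|=1/2$ equals $\nu^{(\theta)}_{\rho_0}$ for every $\theta$.

Fix $q$ and put $\zeta_l=\frac12e^{2\pi\mathrm il/q}$. Take $M$ diagonal with $q$ blocks, such that the contribution of block $l$ to $\rho_n$ converges to $\rho_{\zeta_l}/q$. This is possible because $n$ is unrestricted. By adding many very small eigenvalues, arrange also that each block has trace zero. Let each row independently choose a block at random, be $\sqrt q$ times a standard Gaussian vector on it, and vanish elsewhere. The rows are centered and isotropic, and $\E H_{ii}^2=O(q/p)$.

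After its indices are permuted, $K$ is block diagonal. Apply the preceding implication to each Gaussian block; (C2) and (C3) hold there by \eqref{eq:fapprox} and the proof of Lemma \ref{lem:indep}. For nonrandom $J$ with $|J|/p\to\theta$, we get $F^{H_J}\Rightarrow q^{-1}\sum_l\nu^{(\theta)}_{\rho_{\zeta_l}}$. Now let $q\to\infty$ slowly. A diagonal argument over rational $\theta$, together with the rank inequality, gives (ii) with $\rho=\rho_0$. But for a suitable fixed $f$, the variable in (C2) converges in law to the nonconstant variable $\int f\,d\rho_\zeta$, with $\zeta$ uniform on $|\zeta|=1/2$. So (C2) fails.

\end{document}
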